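\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Heegaard genus and eigenvalue multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a closed orientable $3$--manifold of pinched negative curvature, with Heegaard genus $g$ and injectivity radius at least $\e$, the $k$th eigenvalue of the Laplacian has multiplicity at most $Cgk\log(2/\e)$. This is a three-dimensional form of the theorems of Cheng and Besson for surfaces. If the manifold is hyperbolic, the logarithm of the volume may be used in place of $\log(2/\e)$. The proof also gives a multiplicity bound in all dimensions, for manifolds with a lower Ricci curvature bound, which involves neither the volume nor the diameter.
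\end{abstract}

\maketitle

\section{Introduction}

Let $0=\lambda_0<\lambda_1\leqslant\lambda_2\leqslant\cdots$ be the eigenvalues of the Laplacian on a closed connected Riemannian manifold $M$, and let $m_k(M)$ be the multiplicity of $\lambda_k$. Cheng \cite{cheng} discovered that on a surface $m_k$ is bounded in terms of $k$ and the genus, and Besson \cite{besson} improved the bound to $4g+2k+1$ for orientable surfaces of genus $g$. Yau \cite{yau} asked what the correct statement should be in higher dimensions. It must involve the geometry, as Colin de Verdi\`ere \cite{cdv} showed that every closed manifold of dimension at least three has metrics with $m_1$ arbitrarily large. His examples can be rescaled, so it is not even enough to assume that the curvature is bounded and the injectivity radius is large. In this paper we give an answer for negatively curved $3$--manifolds, in which the role of the genus is played by the Heegaard genus.

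\begin{theorem}\label{main}
Let $M$ be a closed orientable Riemannian $3$--manifold of Heegaard genus $g$, and let $k\geqslant1$.
\begin{enumerate}
\item If the sectional curvatures lie in $[-\kappa^2,-1]$ and the injectivity radius is at least $\e$, where $0<\e\leqslant1$, then
\[ m_k(M)\leqslant C\,g\,k\log(2/\e), \]
where $C$ depends only on $\kappa$.
\item If $M$ is hyperbolic, then
\[ m_k(M)\leqslant C\,g\,k\log(2+\vol M), \]
where $C$ is a universal constant.
\end{enumerate}
\end{theorem}

So once the injectivity radius is bounded below, the multiplicity is at most linear in the genus and at most linear in the index, as it is for surfaces. We have not been able to remove the logarithmic factors, and we do not know whether the multiplicities of an arbitrary closed hyperbolic $3$--manifold are bounded in terms of $g$ and $k$ alone. For the finite covers of a given manifold there is no logarithm, and the metric need not be negatively curved.

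\begin{corollary}\label{covers}
Let $X$ be a closed orientable $3$--manifold which admits a hyperbolic structure, and give $X$ any Riemannian metric. There is a constant $C$ such that every finite cover $M$ of $X$ satisfies $m_k(M)\leqslant C g(M)k$ for all $k\geqslant1$, where $g(M)$ is the Heegaard genus of $M$.
\end{corollary}

The analytic part of the argument works in every dimension, and gives the following result.

\begin{theorem}\label{general}
Let $M$ be a closed connected Riemannian $n$--manifold with $\Ric\geqslant-(n-1)\kappa^2$. Suppose there is a continuous function $f\colon M\to\R$, each of whose level sets can be covered by $w$ open balls of radius one. Then $m_k(M)\leqslant Cwk$ for all $k\geqslant1$, where $C$ depends only on $n$ and $\kappa$.
\end{theorem}

The bounds above must grow at least like a power of the genus, even for bounded $k$ and $\e$. This follows from a familiar symmetry argument.

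\begin{proposition}
Let $X$ be a closed orientable hyperbolic $3$--manifold. There are $k\geqslant1$, $c>0$ and finite covers $M_i$ of $X$ such that $m_k(M_i)\to\infty$ and $m_k(M_i)\geqslant c\,g(M_i)^{1/3}$.
\end{proposition}

\begin{proof}
By Long and Reid \cite{lr}, $\pi_1X$ maps onto $\mathrm{PSL}_2(\mathbb{F}_p)$ for infinitely many primes $p$. Let $M$ be the regular cover with this group. Lifting a Heegaard splitting shows that $g(M)\leqslant p^3g(X)$. There is a universal constant $\Lambda$ such that every unit ball in $M$ supports a function of Rayleigh quotient less than $\Lambda$, see Section \ref{section:multiplicity}. Choose $k_0$ with $\lambda_{k_0}(X)\geqslant\Lambda$. For large $p$ the cover contains $k_0+1$ disjoint unit balls, so $\lambda_{k_0}(M)<\Lambda$. Hence for some $k\leqslant k_0$ the $\lambda_k(M)$--eigenspace contains a function which is not invariant under the covering group. A non-trivial representation of $\mathrm{PSL}_2(\mathbb{F}_p)$ has dimension at least $(p-1)/2$, so $m_k(M)\geqslant(p-1)/2$. The same $k$ occurs for infinitely many $p$.
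\end{proof}

\subsection{Background}

The proofs of Cheng and Besson are two-dimensional. A large eigenspace contains a function which vanishes to high order at a point, and then the nodal lines through that point cut the surface into more pieces than Courant's theorem allows. In higher dimensions an eigenfunction may vanish to high order and still have only two nodal domains.

The known bounds in higher dimensions use the size of the manifold instead. Given a lower bound on the Ricci curvature, the multiplicity is bounded in terms of the diameter, or by a linear function of the volume if there is also a bound on the injectivity radius. See Hassannezhad, Kokarev and Polterovich \cite{hkp} for these results, which build on work of Cheng, Buser and Gromov. Letrouit and Machado \cite{lm} improved the linear bound for $m_1$ by a factor of $\log\log\vol M$ on surfaces of bounded geometry, and they expect their proof to work in all dimensions. None of these bounds stays finite on a family of manifolds of growing volume, and there are hyperbolic $3$--manifolds of Heegaard genus two and arbitrarily large volume.

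The Heegaard genus is known to affect the size of the eigenvalues. White \cite{white} showed that for closed hyperbolic $3$--manifolds of bounded rank, and injectivity radius at least $\e$, the eigenvalue $\lambda_k$ is comparable to $(\vol M)^{-2}$, with constants depending on the rank, $\e$ and $k$. By counting eigenvalues one can deduce that $m_k$ is bounded for such manifolds, though not how the bound depends on the parameters. This approach breaks down when there are short geodesics. Baik, Gekhtman and Hamenst\"adt \cite{bgh} constructed surface bundles of fixed fiber genus for which $\lambda_1$ is at least a constant times $(\vol M)^{-1-\delta}$, where $\delta$ is small if the fiber genus is large. Our proof does not use any estimate for the size of $\lambda_k$.

For graphs, it is standard in the theory of the Colin de Verdi\`ere invariant that small separating sets restrict multiplicities, by way of the Perron--Frobenius theorem, see \cite{cdv2,hls}. There one chooses an eigenvector which vanishes on the separating set. On a manifold this would impose infinitely many conditions, and we have to work with eigenfunctions which are merely small near the separating set. To count conditions we use averages over small balls, as in the work of Colding and Minicozzi \cite{cm} and Kleiner \cite{kleiner} on harmonic functions. Lee and Makarychev \cite{leem} applied this method to eigenvalue multiplicity on spaces which are doubling at all scales. We only need doubling at bounded scales.

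Our separating sets come from a Heegaard splitting. Bachman, Cooper and White \cite{bcw} straightened the surfaces of a Heegaard sweepout so that each consists of a bounded number of geodesic triangles. Maher \cite{maher} cut off the thin parts of these surfaces to obtain a sweepout each of whose surfaces is covered by a bounded number of balls. We use both ideas. The number of balls in \cite{maher} grows polynomially in $1/\e$, so we discard the thin parts by a different method, which gives a logarithm.

\subsection{Outline of the proof}

Call a region of $M$ negative if it supports a function of Rayleigh quotient less than $\lambda_k$. By the minimax principle there cannot be $k+1$ disjoint negative regions. If $M$ has a sweepout, it follows that some $2k$ of its slices meet every connected negative region. Let $Z$ be the union of these slices. Then no component of $M-Z$ is negative.

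Each such component carries a positive ground state, which satisfies a Harnack inequality. We use this to show that a $\lambda_k$--eigenfunction cannot be much larger on the $3$--neighbourhood of $Z$ than it is on the $2$--neighbourhood. However, an eigenfunction whose averages vanish on a fine cover of the $2$--neighbourhood must be much larger on the $3$--neighbourhood, unless it is zero. So the multiplicity is at most the number of balls in the cover, and it remains to find a sweepout with small slices.

A Heegaard splitting gives a triangulation which can be built one tetrahedron at a time, with at most $4g-2$ exposed faces at each stage. After straightening, the tetrahedra added so far cover each point of $M$ an integer number of times. We take the slice to be the set of points near which the exposed faces have a definite amount of area, measured in the universal cover. Away from the slice the covering number is nearly constant on balls, and its value says which side of the slice we are on. The area in a corner of a geodesic triangle decays exponentially, so only a logarithmic length of each corner contributes to the slice.

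In Section \ref{section:straight} we straighten the triangulation, and in Section \ref{section:sweepouts} we construct the sweepout. Section \ref{section:multiplicity} contains the analysis, and is independent of Section \ref{section:straight}.

Throughout, $B(x,r)$ is an open ball. The letters $C$ and $c$ denote positive constants which depend only on the dimension and on $\kappa$, and which may change from line to line. A lower bound on the Ricci curvature gives the Bishop--Gromov inequality, and we use the following consequences without comment. For $r\leqslant10$ we have $\vol B(x,2r)\leqslant C\vol B(x,r)$. A ball of radius $10$ can be covered by a number of balls of radius $\rho$ which depends only on $\rho$, the dimension and $\kappa$. If $\rho\leqslant1$, then the balls of radius $100\rho$ about a $\rho$--separated set cover each point at most $C$ times.

\section{Straightened triangulations}\label{section:straight}

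In this section $M$ is a closed oriented $3$--manifold of Heegaard genus $g$, with sectional curvatures in $[-\kappa^2,-1]$, and $\widetilde M$ is its universal cover. In particular $g\geqslant2$. A triangulation is a decomposition into tetrahedra whose faces are glued in pairs, and need not be a simplicial complex. We start with the following result, which Husz\'ar and Spreer deduce from the layered triangulations of Jaco and Rubinstein.

\begin{theorem}[{\cite[Theorem 1]{hs}}]\label{cutwidth}
The manifold $M$ has a triangulation whose tetrahedra can be ordered $\tau_1,\dots,\tau_N$ so that, for every $j$, at most $4g-2$ faces have one of $\tau_1,\dots,\tau_j$ on one side and one of $\tau_{j+1},\dots,\tau_N$ on the other.
\end{theorem}

Let $S_j$ be this set of faces, so $S_0$ and $S_N$ are empty. This is the only place where the Heegaard genus enters. In Theorem \ref{main} we may therefore replace $g$ by $1+\max_j|S_j|$, for any ordered triangulation of $M$.

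Lift the triangulation to $\widetilde M$. The group $\pi_1M$ is torsion free, so it acts freely on the cells, and we can define an equivariant Lipschitz map $F\colon\widetilde M\to\widetilde M$ one orbit of cells at a time. Let $F$ fix the vertices, and send each edge to a constant speed geodesic. The boundary of a face now goes to a geodesic triangle. As $\widetilde M$ is CAT$(-1)$, Reshetnyak's majorization theorem \cite{resh} gives a $1$--Lipschitz map from the solid comparison triangle in $\HH^2$ to $\widetilde M$, which takes the sides isometrically to the sides of this triangle. Define $F$ on the face by parameterizing the comparison triangle and composing with this map. Finally, extend $F$ over the tetrahedra by coning. The induced map of $M$ is homotopic to the identity, so it has degree one.

\begin{definition}[Area measures]
For a face $\sigma$ of $M$, let $a_\sigma$ be the measure on $M$ obtained by pushing forward the hyperbolic area of the comparison triangle. It has total mass less than $\pi$. For $0\leqslant j<N$, let $\nu_j$ be the sum of the $a_\sigma$ over the faces in $S_j$ and the four faces of $\tau_{j+1}$, and let $\nu_N=0$. Let $\widetilde\nu_j$ be the invariant lift of $\nu_j$ to $\widetilde M$.
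\end{definition}

So $\nu_j$ is a sum of at most $4g+2$ area measures. For each tetrahedron $\tau$ of $\widetilde M$, let $v_\tau(y)$ be the degree of $F|_\tau$ over $y$. This is an integer, defined for almost every $y$. Let $u_j$ be the sum of the $v_\tau$ over all lifts $\tau$ of $\tau_1,\dots,\tau_j$. The sum is locally finite, and $u_j$ is invariant under $\pi_1M$. We have $u_0=0$, and $u_N=1$ since $F$ has degree one. We now show that where $\widetilde\nu_j$ is small, $u_j$ is almost constant and almost equal to $u_{j+1}$.

\begin{lemma}\label{almost constant}
There is a constant $C_0$, depending only on $\kappa$, such that for every $j$ and every ball $B\subset\widetilde M$ of radius $2$ there is an integer $m$ with
\[ \int_B|u_j-m|\leqslant C_0\widetilde\nu_j(B). \]
Furthermore, if $j<N$ then
\[ \int_B|u_{j+1}-u_j|\leqslant C_0\widetilde\nu_j(B). \]
\end{lemma}

\begin{proof}
By the degree formula and Stokes' theorem,
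\[ \int v_\tau\,d\omega=\int_{\partial\tau}F^*\omega \]
for every smooth $2$--form $\omega$. So $v_\tau$ has bounded variation, and its variation measure $|Dv_\tau|$ is at most the sum of the area measures of the four lifted faces of $\tau$. In the sum defining $u_j$, the contributions of all faces cancel except for the lifts of those in $S_j$. Hence $|Du_j|\leqslant\widetilde\nu_j$.

The exponential map is a bi-Lipschitz map from a Euclidean ball to $B$, with constant depending only on $\kappa$. So the Euclidean Poincar\'e inequality gives
\begin{equation}\label{median}
\int_B|v-m|\leqslant C_0|Dv|(B),
\end{equation}
whenever $v$ has bounded variation and $m$ is a median of $v$ on $B$. An integer valued function has an integer median, and this proves the first inequality.

The distance function from a point of $\widetilde M$ has Laplacian at least $2$. Integrating by parts gives
\[ 2\int|v_\tau|\leqslant|Dv_\tau|(\widetilde M)\leqslant4\pi, \]
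so $v_\tau$ vanishes outside a set of volume $2\pi$. The volume of $B$ is at least the Euclidean value $32\pi/3$, so $0$ is a median of $v_\tau$ on $B$. Now apply \eqref{median} to $v_\tau$, and sum over all lifts $\tau$ of $\tau_{j+1}$.
\end{proof}

The edges of the straightened triangulation may be arbitrarily long, but very little of the area lies far out along them. We measure this using the following quantity, which in the terminology of \cite{maher} is the $1$--diameter.

\begin{definition}[Size]
The \emph{size} of a subset $Z$ of a Riemannian manifold, written $\size(Z)$, is the least number of open unit balls whose union contains $Z$.
\end{definition}

\begin{lemma}\label{corners}
For every $R\geqslant1$ and every $j$ we can write $\nu_j$ as a sum of measures $\nu'+\nu''$, where $\nu'$ is carried by a set of size at most $CgR$, and $\nu''(M)\leqslant Cge^{-R}$.
\end{lemma}

\begin{proof}
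Consider the ideal triangle with vertices $0,1,\infty$ in the upper half plane. The part above height $e^R$ has area $e^{-R}$. Remove this part, and the corresponding parts at the other two vertices. What is left can be covered by $CR$ discs of radius $1/4$. Every compact triangle in $\HH^2$ lies in an ideal triangle, so each comparison triangle is the union of a set of area at most $3e^{-R}$ and at most $CR$ sets of diameter at most $1/2$. The maps from the comparison triangles to $M$ are $1$--Lipschitz, and $\nu_j$ involves at most $4g+2$ of them.
\end{proof}

\section{Discrete sweepouts}\label{section:sweepouts}

We will not need the slices of a sweepout to be surfaces, or to be disjoint, or to move in one direction. We only need each slice to divide the space into two sides, in such a way that a point cannot pass from the second side to the first without meeting a slice.

\begin{definition}[Sweepout]
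A \emph{sweepout} of a topological space $X$ is a finite sequence of partitions $X=A_j\sqcup Z_j\sqcup B_j$, for $0\leqslant j\leqslant N$, such that
\begin{itemize}
\item the sets $A_j$ and $B_j$ are open,
\item the sets $A_0$ and $B_N$ are empty,
\item $A_{j+1}\subset A_j\cup Z_j$ for $j<N$.
\end{itemize}
The closed sets $Z_j$ are the \emph{slices} of the sweepout.
\end{definition}

For example, let $f\colon X\to\R$ be continuous, and suppose that its image lies between $t_0$ and $t_{N+1}$, where $t_0<t_1<\dots<t_{N+1}$. Then there is a sweepout with $Z_j=f^{-1}[t_j,t_{j+1}]$, $A_j=\{f<t_j\}$ and $B_j=\{f>t_{j+1}\}$.

The property of sweepouts that we will use is the following. It is a version of a well known fact about path decompositions of graphs.

\begin{lemma}\label{hitting}
Suppose $X$ has a sweepout, and let $\mathcal F$ be a family of non-empty connected subsets of $X$, no $k+1$ of which are pairwise disjoint. Then there are at most $2k$ slices whose union meets every member of $\mathcal F$.
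\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$ then $\mathcal F$ is empty, so suppose $k\geqslant1$. A member which misses $Z_j$ is connected, so it lies in $A_j$ or in $B_j$. If no $A_j$ contains a member, then $Z_N$ meets every member, as $B_N$ is empty.

Otherwise, let $j\geqslant1$ be the least index for which $A_j$ contains a member $U$. Let $\mathcal F'$ consist of the members which miss $Z_{j-1}\cup Z_j$. If one of these lay in $A_j$ it would lie in $A_{j-1}$, contrary to the choice of $j$. So they all lie in $B_j$, and are disjoint from $U$. Therefore no $k$ members of $\mathcal F'$ are pairwise disjoint, and by induction $2k-2$ further slices suffice to meet them all.
\end{proof}

\begin{definition}[Transversal width]
A closed Riemannian manifold has \emph{transversal width at most $w$} if the following holds for every $k\geqslant1$. Given a family of non-empty compact connected subsets, no $k+1$ of which are pairwise disjoint, there is a closed set of size at most $kw$ which meets every member of the family.
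\end{definition}

By Lemma \ref{hitting}, a manifold which has a sweepout with slices of size at most $w$ has transversal width at most $2w$. We now construct a sweepout from the straightened triangulation. Let $M_\beta$ be the set of points $x\in M$ with $\vol B(x,1)\geqslant\beta$.

\begin{lemma}\label{sweepout}
Let $M$ be a closed orientable $3$--manifold of Heegaard genus $g$, with sectional curvatures in $[-\kappa^2,-1]$. Then $M$ has a sweepout such that
\[ \size(Z_j\cap M_\beta)\leqslant Cg\log(2/\beta) \]
for every $j$ and every $\beta\in(0,1]$. In particular, if the injectivity radius is at least $\e\in(0,1]$, then every slice has size at most $Cg\log(2/\e)$.
\end{lemma}

\begin{proof}
Write $\tilde x$ for a lift of $x$ to $\widetilde M$, and $\overline B$ for a closed ball. Define
\[ Z_j=\{x\in M\mid\widetilde\nu_j(\overline B(\tilde x,2))\geqslant1/C_0\}. \]
The measure of a closed ball is an upper semicontinuous function of its centre, so $Z_j$ is closed.

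Let $x\notin Z_j$ and $B=B(\tilde x,2)$. The functions $u_j$ are integer valued, so by Lemma \ref{almost constant} there is an integer $\ell_j(x)$ such that $u_j=\ell_j(x)$ on $B$, outside a set of volume less than $1$. If $j<N$, then also $u_{j+1}=\ell_j(x)$ on $B$, outside a set of volume less than $2$. As $\vol B>33$, the integer $\ell_j(x)$ is unique, and it is a locally constant function of $x\in M-Z_j$. For the same reason, $\ell_j(x)=\ell_{j+1}(x)$ whenever both are defined. Let
\[ A_j=\{x\notin Z_j\mid\ell_j(x)\geqslant1\},\qquad B_j=\{x\notin Z_j\mid\ell_j(x)\leqslant0\}. \]
Since $u_0=0$ and $u_N=1$, these sets form a sweepout.

We now estimate the size of the slices. Let $x\in Z_j\cap M_\beta$, and let $y$ be within distance $2$ of $x$, so that $\vol B(y,1)\geqslant c\beta$. The part of the Dirichlet domain of a lift of $y$ which lies within distance $1$ of that lift has volume $\vol B(y,1)$. These parts have disjoint interiors, and $B(\tilde x,3)$ has volume at most $C$. So $y$ has at most $C/\beta$ lifts in $\overline B(\tilde x,2)$. It follows that
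\[ \nu_j(\overline B(x,2))\geqslant c\beta. \]
Apply Lemma \ref{corners} with $R=1+\log(1/\beta)$. The points $x$ for which $\overline B(x,2)$ meets the set carrying $\nu'$ form a set of size at most $CgR$. Every other point $x$ of $Z_j\cap M_\beta$ satisfies $\nu''(\overline B(x,2))\geqslant c\beta$. As $\nu''(M)\leqslant Cg\beta$, a maximal $5$--separated set of these points has at most $Cg$ elements, so they form a set of size at most $Cg$.

Finally, as the curvature is negative, an embedded ball of radius $\e$ has volume at least $\e^3$. So if the injectivity radius is at least $\e$ then $M=M_\beta$ for $\beta=\e^3$.
\end{proof}

In a hyperbolic manifold, the points with very small unit balls lie deep inside Margulis tubes. There the manifold is foliated by tori of small diameter, and we can use these tori instead of the slices.

\begin{lemma}\label{hyperbolic}
A closed orientable hyperbolic $3$--manifold of Heegaard genus $g$ and volume $V$ has transversal width at most $Cg\log(2+V)$.
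\end{lemma}

\begin{proof}
Fix a sufficiently small universal constant $\e_0$. By the Margulis Lemma, the set where the injectivity radius is at most $\e_0$ is a disjoint union of round tubes about closed geodesics. In cylindrical coordinates the metric on a tube $T$ of radius $r$ is
\[ d\rho^2+\sinh^2\!\rho\,d\theta^2+\cosh^2\!\rho\,dz^2,\qquad 0\leqslant\rho\leqslant r. \]
Suppose $r\geqslant1$. The flat torus $\partial T$ has area $2\coth(r)\vol T\leqslant3V$. An essential loop on $\partial T$ is either essential in $M$, and has length at least $2\e_0$, or is a multiple of the meridian, and has length at least $2\pi\sinh1$. So the intrinsic diameter of $\partial T$ is at most $C_1(2+V)$, for a universal constant $C_1\geqslant1$. Set $D=\log(4C_1(2+V))$. If $\rho\leqslant r-D$, then $\sinh\rho/\sinh r$ and $\cosh\rho/\cosh r$ are at most $2e^{-D}$, so the set of points of $T$ at radius $\rho$ has diameter at most $1/2$.

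For each tube with $r>D$, call the subset $\{\rho\leqslant r-D\}$ a \emph{deep tube}. Let $M^0$ be the complement of the interiors of the deep tubes. Every point $x\in M^0$ is within distance $D$ of a point of injectivity radius at least $\e_0$, so $\vol B(x,D+1)\geqslant c$. The Bishop--Gromov inequality now gives $\vol B(x,1)\geqslant ce^{-2D}$. Therefore the sweepout of Lemma \ref{sweepout} satisfies
\[ \size(Z_j\cap M^0)\leqslant Cg\log(2+V). \]

We change each partition $(A_j,Z_j,B_j)$ on the deep tubes, leaving it unchanged elsewhere. If the boundary of a deep tube meets $Z_j$, put the whole closed tube into the slice. Otherwise the boundary lies in $A_j$ or in $B_j$, and we put the whole tube on that side. Call the new partition $(A_j',Z_j',B_j')$. The sets $A_j'$ and $B_j'$ are open. On $M^0$ we have only moved points into the slice, and each deep tube lies in the same part as its boundary. So the new partitions also form a sweepout. The set $Z_j'\cap M^0$ lies within distance $1/2$ of $Z_j\cap M^0$, so it too has size at most $Cg\log(2+V)$.

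Let $\mathcal F$ be a family of non-empty compact connected sets, no $k+1$ of which are pairwise disjoint. By Lemma \ref{hitting}, some $2k$ or fewer slices $Z_j'$ meet every member. A member which meets $Z_j'$ but misses $Z_j'\cap M^0$ meets a deep tube but misses its boundary, so it is contained in that tube. Thus the corresponding sets $Z_j'\cap M^0$ meet every member which does not lie in a deep tube.

On the union of the deep tubes, define $f$ to be $\rho$ plus a constant depending on the tube, chosen so that the images of different tubes are more than $1$ apart. The preimages of unit intervals have bounded size, and they give a sweepout of this union. By Lemma \ref{hitting}, at most $2k$ of them meet all the remaining members.
\end{proof}

\section{Heegaard genus and eigenvalue multiplicity}\label{section:multiplicity}

In this section we show that the transversal width bounds the multiplicities, and then deduce the results stated in the introduction. Let $M$ be a closed connected Riemannian $n$--manifold with $\Ric\geqslant-(n-1)\kappa^2$. We use two standard estimates which hold under a lower bound on the Ricci curvature.

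\begin{itemize}
\item The Poincar\'e inequality of Buser \cite{buser}. If $r\leqslant1$, and $f_B$ is the mean of $f$ on $B=B(x,r)$, then
\[ \int_B|f-f_B|^2\leqslant Cr^2\int_{B(x,2r)}|\nabla f|^2. \]
\item The gradient estimate of Cheng and Yau \cite{cy}. If $h$ is a positive harmonic function on a relatively compact ball $B(x,r)$, with $r\leqslant1$, then $|\nabla\log h|(x)\leqslant C/r$.
\end{itemize}

The function $\max(0,1-d(x,\cdot))$ vanishes outside $B(x,1)$, and its Rayleigh quotient is at most $4\vol B(x,1)/\vol B(x,1/2)$. So we may fix a constant $\Lambda$, depending only on $n$ and $\kappa$, which is strictly greater than all of these Rayleigh quotients. For a number $\lambda$ and a Lipschitz function $f$, write
\[ Q(f)=\int_M|\nabla f|^2-\lambda\int_Mf^2. \]
If $u$ is an eigenfunction with eigenvalue $\lambda$, and $\eta$ is Lipschitz, then integration by parts gives
\begin{equation}\label{cutoff}
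Q(\eta u)=\int_M|\nabla\eta|^2u^2.
\end{equation}

\begin{definition}[Barrier]
A non-empty closed set $Z\subset M$ is a \emph{$\lambda$--barrier} if $Q(f)\geqslant0$ for every Lipschitz function $f$ whose support is disjoint from $Z$.
\end{definition}

The definition gives no lower bound for $Q$ other than zero. We first show that there is a definite lower bound for functions which vanish on a neighbourhood of the barrier. Let $d(x)$ be the distance from $x$ to $Z$.

\begin{lemma}\label{hardy}
Let $Z$ be a $\lambda$--barrier, and let $f$ be a Lipschitz function which vanishes on $\{d\leqslant1\}$. Then
\[ \int_{\{d\leqslant3\}}f^2\leqslant C\,Q(f). \]
\end{lemma}

\begin{proof}
Both sides are additive over the components of $M-Z$, so we may assume that $f$ is supported in a single component $\Omega$, and that $\Omega$ contains a point with $d>1$. Let $\mu$ be the first Dirichlet eigenvalue of $\Omega$, and let $\phi$ be a corresponding eigenfunction, which is smooth and positive in $\Omega$. We have $\mu\geqslant\lambda$ as $Z$ is a barrier, and $\mu\leqslant\Lambda$ as $\Omega$ contains a closed unit ball. Let $h=f/\phi$. As $f$ has compact support in $\Omega$, integration by parts gives
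\begin{equation}\label{ground}
\int_\Omega\phi^2|\nabla h|^2=\int_\Omega|\nabla f|^2-\mu\int_\Omega f^2\leqslant Q(f).
\end{equation}
The function $\phi(x)e^{\sqrt\mu\,s}$ is positive and harmonic on $\Omega\times\R$, so the gradient estimate gives $|\nabla\log\phi|\leqslant C$ on $\Omega\cap\{d\geqslant1/4\}$.

Let $x\in\Omega$ with $1<d(x)\leqslant3$. Along a shortest geodesic from $x$ to $Z$, choose points $x=x_0,x_1,\dots,x_l$, with consecutive points at most $1/16$ apart, $d(x_l)=3/4$ and $l\leqslant36$. Let $B_i=B(x_i,1/8)$, and let $U$ be the union of the balls $B(x_i,1/4)$. Then
\[ U\subset\Omega\cap\{d\geqslant1/2\}\cap B(x,3), \]
and the values of $\phi$ on $U$ are within a factor $C$ of $\phi(x)$.

The balls $B_i$ have comparable volumes, and $B_i\cap B_{i+1}$ contains $B(x_i,1/16)$. So the Poincar\'e inequality gives
\[ \vol(B_0)\,|h_{B_i}-h_{B_{i+1}}|^2\leqslant C\int_U|\nabla h|^2. \]
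As $h$ vanishes on $B_l$, this bounds $h_{B_0}$, and one more use of the Poincar\'e inequality gives $\int_{B_0}h^2\leqslant C\int_U|\nabla h|^2$. Multiplying by $\phi(x)^2$, we obtain
\[ \int_{B(x,1/8)}f^2\leqslant C\int_{\Omega\cap B(x,3)}\phi^2|\nabla h|^2. \]
Sum this over a maximal $1/8$--separated subset of $\Omega\cap\{1<d\leqslant3\}$. The balls on the left cover this set, and the balls on the right cover each point at most $C$ times. The lemma now follows from \eqref{ground}.
\end{proof}

\begin{lemma}\label{barrier}
Let $0<\lambda\leqslant\Lambda$, and let $Z$ be a $\lambda$--barrier. Then the eigenspace for $\lambda$ has dimension at most $C\size(Z)$.
\end{lemma}

\begin{proof}
Let $u$ be in the eigenspace. Let $\eta$ be equal to $0$ on $\{d\leqslant1\}$, to $d-1$ on $\{1\leqslant d\leqslant2\}$, and to $1$ on $\{d\geqslant2\}$. By \eqref{cutoff}, we have $Q(\eta u)\leqslant\int_{\{d\leqslant2\}}u^2$. As $\eta u=u$ on $\{d\geqslant2\}$, applying Lemma \ref{hardy} to $\eta u$ gives
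\begin{equation}\label{growth}
\int_{\{d\leqslant3\}}u^2\leqslant C_2\int_{\{d\leqslant2\}}u^2.
\end{equation}
Now apply \eqref{cutoff} with a $2$--Lipschitz function, taking values in $[0,1]$, which is $1$ on $\{d\leqslant5/2\}$ and $0$ on $\{d\geqslant3\}$. This gives
\begin{equation}\label{energy}
\int_{\{d\leqslant5/2\}}|\nabla u|^2\leqslant(\Lambda+4)\int_{\{d\leqslant3\}}u^2.
\end{equation}

Let $\rho\leqslant1/4$, and let $y_1,\dots,y_p$ be a maximal $\rho$--separated subset of $\{d\leqslant2\}$. Suppose that $u$ has mean zero on every ball $B(y_i,\rho)$. These balls cover $\{d\leqslant2\}$. The balls $B(y_i,2\rho)$ lie in $\{d\leqslant5/2\}$, and cover each point at most $C$ times. So the Poincar\'e inequality and \eqref{energy} give
\begin{equation}\label{decay}
\int_{\{d\leqslant2\}}u^2\leqslant C_3\rho^2\int_{\{d\leqslant3\}}u^2.
\end{equation}
The constants $C_2$ and $C_3$ depend only on $n$ and $\kappa$. Fix $\rho$ with $C_2C_3\rho^2<1$. Then \eqref{growth} and \eqref{decay} imply that $u$ vanishes on $\{d\leqslant2\}$, and so $u=0$ by unique continuation \cite{aronszajn}.

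We have shown that taking means over the balls $B(y_i,\rho)$ gives an injective linear map from the eigenspace to $\R^p$. The set $\{d\leqslant2\}$ is covered by $\size(Z)$ balls of radius $3$, so $p\leqslant C\size(Z)$.
\end{proof}

It remains to find a small barrier.

\begin{theorem}\label{width}
Let $M$ be a closed connected Riemannian $n$--manifold with $\Ric\geqslant-(n-1)\kappa^2$, and with transversal width at most $w$, where $w\geqslant1$. Then $m_k(M)\leqslant Cwk$ for all $k\geqslant1$, where $C$ depends only on $n$ and $\kappa$.
\end{theorem}

\begin{proof}
Let $\lambda=\lambda_k$. By the minimax principle, there is no subspace of dimension $k+1$ on which $Q$ is negative definite. So there do not exist $k+1$ Lipschitz functions with $Q<0$ which are non-zero on pairwise disjoint sets.

Suppose first that $\lambda\leqslant\Lambda$. Let $\mathcal F$ be the family of compact connected sets which contain the support of a Lipschitz function with $Q<0$. No $k+1$ members of $\mathcal F$ are pairwise disjoint, so there is a closed set $Z$ of size at most $kw$ which meets them all. Constant functions show that $M\in\mathcal F$, so $Z$ is not empty.

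Suppose $f$ has support disjoint from $Z$, and $Q(f)<0$. Then the restriction of $f$ to some component $\Omega$ of $M-Z$ also has $Q<0$. Its support is a compact subset of the connected manifold $\Omega$, so it lies in a compact connected subset of $\Omega$. This is a member of $\mathcal F$ which misses $Z$, a contradiction. So $Z$ is a $\lambda$--barrier, and Lemma \ref{barrier} gives $m_k(M)\leqslant Cwk$.

Now suppose that $\lambda>\Lambda$. Multiply all distances by $\sqrt{\lambda/\Lambda}$. This preserves the multiplicities and the lower bound on the Ricci curvature, so we may assume that $\lambda=\Lambda$. For every unit ball there is now a function with $Q<0$ which vanishes outside it, so $M$ does not contain $k+1$ disjoint unit balls. A maximal $2$--separated set therefore has at most $k$ points, and $\size(M)\leqslant Ck$. The whole manifold is trivially a barrier, so Lemma \ref{barrier} gives $m_k(M)\leqslant Ck$.
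\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By compactness, an open set containing $f^{-1}(t)$ also contains the preimage of an interval about $t$. So if $t_0<\dots<t_{N+1}$ is a fine enough subdivision of an interval containing $f(M)$, then every set $f^{-1}[t_j,t_{j+1}]$ has size at most $w$. These sets are the slices of a sweepout, so the result follows from Lemma \ref{hitting} and Theorem \ref{width}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{covers}]
The two metrics on $X$ lift to bi-Lipschitz equivalent metrics on $M$. The bi-Lipschitz constant, the lower bounds on Ricci curvature, and a lower bound on the hyperbolic injectivity radius all depend only on $X$ and its given metric. So the slices of the sweepout from Lemma \ref{sweepout} have size at most a constant times $g(M)$, in either metric. Now apply Lemma \ref{hitting} and Theorem \ref{width}.
\end{proof}

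Finally, let $M$ be as in Theorem \ref{main}. In the first case, Lemmas \ref{sweepout} and \ref{hitting} show that $M$ has transversal width at most $Cg\log(2/\e)$. In the second case, Lemma \ref{hyperbolic} shows that it has transversal width at most $Cg\log(2+\vol M)$. Both inequalities of Theorem \ref{main} now follow from Theorem \ref{width}.

\end{document}
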